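\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\bol}{\operatorname{bol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}

\title[Periodic gaps, traces and dominated splittings]
{From Periodic Gaps to Dominated Splittings by Way of Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
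\subjclass[2020]{37H15, 37D30}
\keywords{linear cocycles, dominated splitting, periodic data, strong bunching, algebraic hull}

\begin{document}

\begin{abstract}
Let $A$ be a strongly bunched H\"older cocycle over a transitive subshift of
finite type whose $k$-th and $(k+1)$-st Lyapunov exponents differ by at least
$c>0$ on all periodic orbits. Backes recently showed that $A$ has a dominated
splitting of index $k$. We give a short proof under the same hypotheses. A
counterexample with values in a smallest possible algebraic group would produce
a nonzero left ideal of traceless matrices in a semisimple matrix algebra, and
there is no such ideal. No invariant measures enter the argument.
\end{abstract}
\maketitle

\section{Introduction}

Consider a continuous cocycle $A:X\to\GL(d,\R)$ over a homeomorphism $f$ of a
compact metric space $X$. A continuous invariant splitting
$\R^d=E(x)\oplus F(x)$ is \emph{dominated of index $k$} when $\dim E(x)=k$ and,
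for some $C>0$ and $\tau\in(0,1)$,
\[
 \|A^n(x)|_{F(x)}\|\,\|(A^n(x)|_{E(x)})^{-1}\|\le C\tau^n
 \;\text{ for all } x\in X \text{ and } n\ge0.
\]
Such a splitting keeps the $k$-th and $(k+1)$-st Lyapunov exponents of all
periodic orbits a definite distance apart. We are concerned with recovering the
splitting from this periodic gap when $f$ is a subshift of finite type.

H\"older continuity is not enough for this, by an example of Velozo
\cite{Velozo}, who also proved that fiber bunching suffices for
$SL(2,\R)$-cocycles. In higher dimensions the splitting was obtained by Kassel
and Potrie \cite{KP} for \emph{locally constant} cocycles, by Park \cite{Park}
for \emph{typical} fiber-bunched cocycles, and by DeWitt and Gogolev \cite{DG}
for cocycles with \emph{nearly constant} periodic data. Recently Backes
\cite{Backes} obtained it for all cocycles that are \emph{strongly bunched}, a
condition introduced by Bochi and Garibaldi \cite{BGa}. His proof analyzes a
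plateau of singular values, builds a finite arrangement of subspaces from a
$u$-state on a flag bundle, controls the arrangement by Wasserstein estimates,
and makes it holonomy invariant with the help of theorems of Rosenlicht and
Borel--Serre.

Here we prove Backes's theorem in full without these steps, and without finite
extensions or a reduction to the mixing case. We quote only the singular-value
criterion for domination, the openness of domination, and the classical facts
about linear groups listed in Theorem~\ref{thm:groups}.

Several ideas are borrowed. Like \cite{Backes}, we argue by contradiction,
simplify the algebraic group before choosing bad orbit blocks, close these blocks
into periodic orbits, and play a normalized limit against complete reducibility.
Local sections of orbit maps are also used there. Passing to diagonal blocks by
openness of domination is the semisimplification of \cite{KP}. Minimizing the
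group is Zimmer's construction of the algebraic hull, and
Proposition~\ref{prop:minimal}(ii) is a Lipschitz form of his cocycle reduction
lemma \cite{Zimmer}. The one-sided reduction is that of Bonatti and Viana
\cite{BV}, and its regularity is a symbolic case of the transverse regularity of
holonomies in \cite{BGa}. The bundle of spans in Lemma~\ref{lem:bundle} is close
to the spannability argument of \cite{BGa}. What shortens the proof is the
combination of the minimal group with the trace inequality of
Lemma~\ref{lem:trace}.

\subsection{Why do traces help?}
Eigenvalues are nonlinear functions of a matrix, whereas a condition on traces
passes to linear spans. This device goes back to Burnside. We apply it to the
representation $\pi=\Lambda^{k-1}\otimes\Lambda^{k+1}$, in which a matrix whose
$k$-th eigenvalue gap is much larger than its $k$-th singular-value gap has trace
much smaller than its norm. If domination fails, then every way of closing up the
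bad orbit blocks gives, in the limit, a nonzero matrix of trace zero. The spans of
these matrices form an invariant Lipschitz bundle. For a minimal counterexample,
its fibers are left ideals in a semisimple algebra. But a nonzero left ideal
contains a nonzero projection, whose trace is positive.

\section{Statements}

We now describe the setting, which is that of \cite{Backes}, and state the
theorem.

\subsection{Subshifts of finite type}
Let $\hat f:\widehat\Sigma\to\widehat\Sigma$ be a transitive two-sided subshift of
finite type on $\ell$ symbols, that is, one with an irreducible transition matrix.
Let $f:\Sigma\to\Sigma$ be the corresponding one-sided shift, and let
$P:\widehat\Sigma\to\Sigma$ be the surjection that forgets the negative
coordinates. On either space, for $0<\theta<1$, put
\[
 d_\theta(x,y)=\theta^{N(x,y)}\;\text{ with }\;N(x,y)=\inf\{|i|:x_i\ne y_i\}.
\]
We write $[a]\subset\Sigma$ for the set of sequences starting with the symbol $a$,
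and $ux$ for a finite word $u$ followed by a sequence $x$. By irreducibility, the
backward orbit $\bigcup_{m\ge1}f^{-m}(x)$ of \emph{every} $x\in\Sigma$ is dense in
$\Sigma$.

\subsection{Cocycles and periodic exponents}
A cocycle $A$ over $f$ has iterates $A^n(x)=A(f^{n-1}x)\cdots A(x)$, with
$A^0=\Id$, and likewise over $\hat f$. We list the eigenvalues
$\rho_1(g),\dots,\rho_d(g)$ of a matrix $g$ with multiplicity and by nonincreasing
modulus. If $\hat f^n\hat p=\hat p$ with $n\ge1$, the \emph{Lyapunov exponents} of
a cocycle $\hat A$ at $\hat p$ are
\[
 \lambda_i(\hat p)=\frac1n\log|\rho_i(\hat A^n(\hat p))|.
\]
The period $n$ need not be minimal.

\subsection{Strong bunching}
Fix $\theta\in(0,1)$ and $\alpha>0$. Matrix norms are Euclidean operator norms, and
$\bol(g)=\|g\|\,\|g^{-1}\|$.

\begin{definition}
Let $\hat A:\widehat\Sigma\to\GL(d,\R)$ be $\alpha$-H\"older for $d_\theta$. Put
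$\eta=\alpha$ if $d=2$ and $\eta=\alpha/3$ if $d\ge3$. We call $\hat A$
\emph{strongly bunched} if, for some $N\ge1$,
\[
 \bol(\hat A^N(\hat x))\,\theta^{N\eta}<1\;\text{ for all }\hat x\in\widehat\Sigma.
\]
\end{definition}

\subsection{Main result}
Our goal is a new proof of the following statement.

\begin{theorem}[Backes \cite{Backes}]\label{thm:main}
Let $\hat A:\widehat\Sigma\to\GL(d,\R)$ be a strongly bunched $\alpha$-H\"older
cocycle over a transitive two-sided subshift of finite type, and let $1\le k<d$
and $c>0$. If
\begin{equation}\label{eq:gap}
 \lambda_k(\hat p)-\lambda_{k+1}(\hat p)\ge c
\end{equation}
at all periodic points $\hat p$, then $\hat A$ has a dominated splitting of
index $k$.
\end{theorem}

\section{Preliminaries}

This section lists the results that we quote and proves two elementary estimates.
We allow complex matrices, since complex algebraic groups are easier to handle than
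real ones. The letter $C$ denotes constants that may change from line to line but do
not depend on the points or on the number of iterates.

\subsection{Singular values and domination}
Let $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ be the singular values of $g\in\GL(d,\C)$,
and put $\gamma(g)=\sigma_{k+1}(g)/\sigma_k(g)\le1$. The inequalities
$\sigma_i(LgR)\le\|L\|\,\sigma_i(g)\,\|R\|$ give
\begin{equation}\label{eq:LgR}
 \gamma(LgR)\le\bol(L)\bol(R)\,\gamma(g).
\end{equation}
We call a continuous $\GL(d,\C)$-valued cocycle $A$, over either shift,
\emph{$k$-dominated} if there are $C>0$ and $\tau\in(0,1)$ with
$\gamma(A^n(x))\le C\tau^n$ for all $x$ and all $n\ge0$.

\begin{theorem}\label{thm:domination}
For continuous cocycles $\widehat\Sigma\to\GL(d,\R)$, having a dominated splitting
of index $k$ is
\begin{enumerate}[label=\textup{(\roman*)}]
\item equivalent to being $k$-dominated \cite{BGo};
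\item an open condition in the uniform topology
\textup{(}see \cite[Fact~2.4]{KP}\textup{)}.
\end{enumerate}
\end{theorem}

It follows that $k$-domination is also open among continuous cocycles
$A:\Sigma\to\GL(d,\C)$. Indeed, identifying $\C^d$ with $\R^{2d}$ repeats each
singular value twice, so $A$ is $k$-dominated exactly when the real cocycle
$A\circ P$ is $2k$-dominated.

\subsection{Algebraic groups}
By an \emph{algebraic group} we mean a Zariski-closed subgroup of $\GL(d,\C)$, not
necessarily connected. A representation is \emph{completely reducible} if it is a
direct sum of irreducible ones or, equivalently, if each invariant subspace has an
invariant complement. This property passes to direct sums and to
subrepresentations.

\begin{theorem}\label{thm:groups}
Let $H$ be an algebraic group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ has finitely many connected components, all irreducible and of the same
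dimension. Its image under an algebraic homomorphism is an algebraic group
\cite[\S\S1.2, 1.4]{Borel}.
\item For an algebraic action of $H$ on a variety, stabilizers are algebraic groups,
and each orbit is a smooth subvariety which is Zariski open in its Zariski closure
\cite[\S\S1.7, 1.8]{Borel}.
\item If $H$ acts completely reducibly on $\C^d$, then it does so on all tensor
powers of $\C^d$ \textup{(}Chevalley \cite[p.~88]{Chevalley}\textup{)}.
\end{enumerate}
\end{theorem}

The \emph{size} of $H$ is the pair $(\dim H,\text{ number of components of }H)$.
Sizes are well ordered lexicographically. By (i), a proper algebraic subgroup has
strictly smaller size, and the image under an algebraic homomorphism does not have
larger size.

\subsection{Exterior powers and a trace inequality}
Let $\GL(d,\C)$ act on
\[
 V=\Lambda^{k-1}\C^d\otimes\Lambda^{k+1}\C^d\subset(\C^d)^{\otimes2k}
 \;\text{ by }\;\pi(g)=\Lambda^{k-1}g\otimes\Lambda^{k+1}g,
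\]
where $\Lambda^0\C^d=\C$ and $V$ has the natural Hermitian norm.

\begin{lemma}\label{lem:trace}
For all $M,g\in\GL(d,\C)$,
\[
 \frac{|\tr\pi(Mg)|}{\|\pi(g)\|}
 \le\frac{\|M\|^{2k}\dim V}{\gamma(g)}\cdot\frac{|\rho_{k+1}(Mg)|}{|\rho_k(Mg)|}.
\]
\end{lemma}

\begin{proof}
Write $\rho_i=\rho_i(Mg)$. The spectral radius of $\Lambda^q(Mg)$ is
$|\rho_1\cdots\rho_q|$. Hence that of $\pi(Mg)$ is
$|\rho_1\cdots\rho_k|^2|\rho_{k+1}/\rho_k|$, and
$|\rho_1\cdots\rho_k|\le\|M\|^k\|\Lambda^kg\|$. The modulus of the trace is at most
$\dim V$ times the spectral radius. Finally,
$\|\Lambda^qg\|=\sigma_1(g)\cdots\sigma_q(g)$ gives
$\|\pi(g)\|=\|\Lambda^kg\|^2\gamma(g)$.
\end{proof}

\subsection{Comparing two orbit segments}
The next lemma is the usual telescoping estimate behind the construction of
holonomies. It applies over either shift.

\begin{lemma}\label{lem:compare}
Let $A$ be a continuous cocycle with $\bol(A^n(x))\le C\beta^n$ for all $x$ and all
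$n\ge0$. Given $x$ and $y$, put $\varepsilon_i=\|A(f^ix)-A(f^iy)\|$. Then
\begin{align}
 \|A^n(x)^{-1}A^n(y)-\Id\|
 &\le\exp\Bigl(C\sum_{i=0}^{n-1}\beta^{i}\varepsilon_i\Bigr)-1,\label{eq:right}\\
 \|A^n(y)A^n(x)^{-1}-\Id\|
 &\le\exp\Bigl(C\sum_{i=0}^{n-1}\beta^{n-i}\varepsilon_i\Bigr)-1.\label{eq:left}
\end{align}
\end{lemma}

\begin{proof}
Write $A(f^iy)=A(f^ix)(\Id+e_i)$, so that $\|e_i\|\le C\varepsilon_i$, and put
$X_i=A^i(x)^{-1}e_iA^i(x)$. By induction on $n$,
\begin{equation}\label{eq:product}
 A^n(x)^{-1}A^n(y)=(\Id+X_{n-1})\cdots(\Id+X_0),
 \;\text{ and }\;\|X_i\|\le C\beta^i\varepsilon_i.
\end{equation}
Expanding the product gives \eqref{eq:right}. Conjugating it by $A^n(x)$ replaces
$X_i$ with $A^{n-i}(f^ix)\,e_i\,A^{n-i}(f^ix)^{-1}$, of norm at most
$C\beta^{n-i}\varepsilon_i$. This gives \eqref{eq:left}.
\end{proof}

\section{Beginning the proof: dimension two and the one-sided shift}

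In this section we settle the case $d=2$ and, for $d\ge3$, move the problem to
$\Sigma$. Let $\hat A$ be as in Theorem~\ref{thm:main}, and put
\[
 \omega=\theta^\alpha\;\text{ and }\;
 \beta=\max_{\hat x}\bol(\hat A^N(\hat x))^{1/N}\ge1.
\]
Then $\hat A$ is Lipschitz for $d_\omega$, and $\bol(\hat A^n(\hat x))\le C\beta^n$
by submultiplicativity. Strong bunching says that $\beta\omega<1$ if $d=2$ and that
$\beta^3\omega<1$ if $d\ge3$.

\subsection{Dimension two}\label{sec:two}
This case is essentially the result of \cite{Velozo}. Given $\hat x$ and $n\ge1$,
irreducibility provides a point $\hat p=\hat f^{n+m}\hat p$, with $0\le m\le\ell$,
which agrees with $\hat x$ at the coordinates $0,\dots,n-1$. For this pair,
$\varepsilon_i\le C\omega^{\min\{i+1,n-i\}}$. Apply \eqref{eq:right} to the first
$\lfloor n/2\rfloor$ iterates and \eqref{eq:left} to the remaining ones, with the two
points taken in both orders. Since $\beta\omega<1$, we get
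\[
 \hat A^{n+m}(\hat p)=\hat A^m(\hat f^n\hat p)\,L\,\hat A^n(\hat x)\,R
 \;\text{ with }\;\|L^{\pm1}\|,\|R^{\pm1}\|\le C.
\]
For $2\times2$ matrices, $\sigma_2/\sigma_1\le|\rho_2/\rho_1|$. So \eqref{eq:LgR} and
\eqref{eq:gap} give $\gamma(\hat A^n(\hat x))\le Ce^{-cn}$, and
Theorem~\ref{thm:domination}(i) provides the splitting.

\subsection{Passing to the one-sided shift}
From now on $d\ge3$. Put $\kappa=(\beta\omega)^{1/2}$. Then $\omega\le\kappa<1$, and
strong bunching becomes
\begin{equation}\label{eq:bk}
 \beta\kappa<1.
\end{equation}
In the rest of the paper, Lipschitz maps on $\Sigma$ and $\widehat\Sigma$ are
understood with respect to $d_\kappa$.

\begin{lemma}\label{lem:onesided}
There are Lipschitz maps $h:\widehat\Sigma\to\GL(d,\R)$ and $A:\Sigma\to\GL(d,\R)$
such that $A(P\hat x)=h(\hat f\hat x)\hat A(\hat x)h(\hat x)^{-1}$ for all $\hat x$.
\end{lemma}

\begin{proof}
Choose an admissible past for each symbol, and let $\varphi(x)\in\widehat\Sigma$ be
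the sequence $x\in\Sigma$ preceded by the past chosen for $x_0$. The map $\varphi$
preserves distances. Writing $x=P\hat x$, put
\[
 h_n(\hat x)=\hat A^n(\varphi(x))^{-1}\hat A^n(\hat x).
\]
For the pair $\varphi(x),\hat x$ we have $\varepsilon_i\le C\omega^i$. Thus the
matrices $h_n(\hat x)^{\pm1}$ are uniformly bounded by \eqref{eq:right}, and
$\|h_{n+1}-h_n\|\le C(\beta\omega)^n=C\kappa^{2n}$ by \eqref{eq:product}. Hence $h_n$
converges to a map $h$ with $h^{\pm1}$ bounded and $\|h-h_n\|\le C\kappa^{2n}$.

Suppose $N(\hat x,\hat y)\ge2n$, and let $y=P\hat y$. For the pair $\hat x,\hat y$, and
also for the pair $\varphi(y),\varphi(x)$,
\[
 \sum_{i=0}^{n-1}\beta^i\varepsilon_i
 \le C\beta^n\sum_{i=0}^{n-1}\omega^{2n-i}\le C\kappa^{2n}.
\]
By \eqref{eq:right}, both brackets in
\[
 h_n(\hat y)=\bigl[\hat A^n(\varphi(y))^{-1}\hat A^n(\varphi(x))\bigr]\,h_n(\hat x)\,
 \bigl[\hat A^n(\hat x)^{-1}\hat A^n(\hat y)\bigr]
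\]
are within $C\kappa^{2n}$ of $\Id$. Therefore
$\|h(\hat x)-h(\hat y)\|\le C\kappa^{2n}$, and $h$ is Lipschitz.

Consequently $\hat x\mapsto h(\hat f\hat x)\hat A(\hat x)h(\hat x)^{-1}$ is Lipschitz.
It depends only on $x$, being the limit of
\[
 h_n(\hat f\hat x)\hat A(\hat x)h_{n+1}(\hat x)^{-1}
 =\hat A^n(\varphi(fx))^{-1}\hat A^{n+1}(\varphi(x)).
\]
We let $A$ be its composition with $\varphi$.
\end{proof}

\section{Reduction to a minimal algebraic group}

We now choose, among all possible counterexamples, one whose group is as small as
possible. The data $\Sigma,d,k,c,\beta,\kappa$ remain fixed.

\begin{definition}
A \emph{counterexample} is a pair $(A,H)$, where $H<\GL(d,\C)$ is an algebraic group
and $A:\Sigma\to H$ is a Lipschitz cocycle, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bol(A^n(x))\le C\beta^n$ for some $C$, all $x$ and all $n\ge0$;
\item $|\rho_{k+1}(A^n(p))|\le e^{-cn}|\rho_k(A^n(p))|$ whenever $f^np=p$;
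\item $A$ is not $k$-dominated.
\end{enumerate}
\end{definition}

A continuous change of coordinates $h$ replaces $A^n(x)$ with
$h(f^nx)A^n(x)h(x)^{-1}$. It therefore preserves (a), (b) and, by \eqref{eq:LgR},
also (c). Moreover, each periodic point of $f$ lifts to a periodic point of $\hat f$
with the same period. So if $\hat A$ is not $k$-dominated, Lemma~\ref{lem:onesided}
yields a counterexample with $H=\GL(d,\C)$.

Below, $\Gr(r,W)$ is the Grassmannian of $r$-dimensional subspaces of a complex vector
space $W$, with any Riemannian metric.

\begin{proposition}\label{prop:minimal}
If there is a counterexample, then there is one, $(A,H)$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ acts completely reducibly on $\C^d$.
\item Let $W$ be a finite-dimensional algebraic representation of $H$, and let
$S:\Sigma\to\Gr(r,W)$ be a Lipschitz map with $A(x)\cdot S(x)=S(fx)$ for all $x$. Then
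every subspace $S(x)$ is $H$-invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a counterexample $(A,H)$ with $H$ of least size. We first modify it to obtain (i),
and then show that least size implies (ii).

(i) Choose an $H$-invariant flag $0=F_0\subset\dots\subset F_s=\C^d$ with irreducible
quotients, and put $V_i=F_i\cap F_{i-1}^\perp$. Each $g\in H$ is block upper triangular
for the orthogonal sum $\bigoplus V_i$. Let $\delta(g)$ be its block diagonal part. The
map $\delta$ is a homomorphism on $H$, it is linear in the matrix entries, it preserves
eigenvalues, and $\|\delta(g)^{\pm1}\|\le\|g^{\pm1}\|$. So $\delta\circ A$ is Lipschitz
and satisfies (a) and (b).

Let $D_t$ act as $t^{-i}$ on $V_i$. Conjugation by $D_t$ multiplies the $(i,j)$ block by
$t^{j-i}$, so $D_tAD_t^{-1}\to\delta\circ A$ uniformly as $t\to0$. None of the cocycles
$D_tAD_t^{-1}$ is $k$-dominated. By openness, neither is $\delta\circ A$. Thus
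$(\delta\circ A,\delta(H))$ is again a counterexample of least size, and $\delta(H)$ acts
irreducibly on each $V_i$. We rename this pair $(A,H)$.

(ii) Let $\cO_x=H\cdot S(x)\subset\Gr(r,W)$. The map $S$ sends the backward orbit of $x$
into $\cO_x$. That backward orbit is dense, so $S(\Sigma)$ lies in the Zariski closure of
$\cO_x$, which is $H$-invariant. As this holds for every $x$, all the orbits $\cO_x$ have
the same Zariski closure. Each is open and dense in it by
Theorem~\ref{thm:groups}(ii), so any two of them meet. Hence they are a single orbit
$\cO$, an embedded submanifold of $\Gr(r,W)$.

Fix $x$. The map $H\to\cO$, $g\mapsto g\cdot S(x)$, is onto and, being equivariant, has
constant rank. It is therefore a submersion, and has a smooth Lipschitz section near each
point of $\cO$. Partition $\Sigma$ into finitely many cylinders, each sent by $S$ into the
domain of one such section. Composing $S$ with these sections gives a Lipschitz map
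$h:\Sigma\to H$ with $h(y)\cdot S(x)=S(y)$ for all $y$. The Lipschitz cocycle
\[
 A'(y)=h(fy)^{-1}A(y)h(y)
\]
takes values in the stabilizer $H'<H$ of $S(x)$, so $(A',H')$ is a counterexample. Since
$H$ has least size, $H'=H$.
\end{proof}

\section{From the bad blocks to a traceless subspace}\label{sec:blocks}

Throughout this section $(A,H)$ is a counterexample. We use the failure of domination to
build an invariant bundle of matrices, and the periodic gap to show that one of its fibers
is traceless. The bundle lies in the algebra
\[
 \cR=\Span\pi(H)\subset\End(V),
\]
on which $H$ acts algebraically by $g\cdot X=\pi(g)X$.

\subsection{Bad blocks and their limit}
By (c), there are points $x^j\in\Sigma$ and integers $n_j$ such that the matrices
$g_j=A^{n_j}(x^j)$ satisfy
\begin{equation}\label{eq:bad}
 e^{cn_j}\gamma(g_j)\longrightarrow\infty.
\end{equation}
As $\gamma\le1$, we have $n_j\to\infty$. Let $w_j$ be the word formed by the first $n_j$
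symbols of $x^j$. Passing to a subsequence, we assume that all the points $f^{n_j}x^j$ lie
in the same cylinder $[a]$, and that
\[
 x^j\to x^*\in\Sigma\;\text{ and }\;
 \frac{\pi(g_j)}{\|\pi(g_j)\|}\to T\in\cR\setminus\{0\}.
\]

Define $L_j:[a]\to H$ by
\begin{equation}\label{eq:Lj}
 A^{n_j}(w_jz)=L_j(z)\,g_j.
\end{equation}
For the pair $w_jz,w_jz'$ and $i<n_j$ we have
$\varepsilon_i\le C\kappa^{n_j-i}d_\kappa(z,z')$. So \eqref{eq:left} and \eqref{eq:bk} give
\begin{equation}\label{eq:equi}
 \|L_j(z')L_j(z)^{-1}-\Id\|\le C\,d_\kappa(z,z')
 \;\text{ for all } z,z'\in[a]\text{ and all }j.
\end{equation}
Since $L_j(f^{n_j}x^j)=\Id$, the maps $L_j^{\pm1}$ are uniformly bounded, and hence the
$L_j$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, we may assume that they
converge uniformly to a Lipschitz map $L:[a]\to H$.

\subsection{An invariant bundle}
Let $u$ be an admissible word of length $m\ge1$ starting with $a$. On the open and closed
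set of those $x\in\Sigma$ for which $ux$ is admissible, define the Lipschitz map
\[
 X_u(x)=\pi\bigl(A^m(ux)L(ux)\bigr)\,T\in\cR\setminus\{0\}.
\]
Let $S(x)\subset\cR$ be the span of all the matrices $X_u(x)$ that are defined at $x$.

\begin{lemma}\label{lem:bundle}
The spaces $S(x)$ have constant dimension $r\ge1$, the map $S:\Sigma\to\Gr(r,\cR)$ is
Lipschitz, and $A(x)\cdot S(x)=S(fx)$ for all $x$.
\end{lemma}

\begin{proof}
We have $A(x)\cdot X_u(x)=X_{ux_0}(fx)$. Hence $A(x)\cdot S(x)\subset S(fx)$, and $\dim S$
does not decrease along forward orbits. A basis $X_{u_1}(x),\dots,X_{u_s}(x)$ of $S(x)$
remains defined and linearly independent near $x$. So the set where $\dim S$ takes its
maximal value $r\ge1$ is open. It meets the backward orbit of every point, and therefore
$\dim S=r$ everywhere. The inclusion above is then an equality, and the bases above are
local Lipschitz frames for $S$. By compactness, $S$ is Lipschitz.
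\end{proof}

\subsection{Closing the bad blocks}

\begin{lemma}\label{lem:traceless}
Every element of $S(x^*)$ has trace zero.
\end{lemma}

\begin{proof}
By linearity, it suffices to consider $X_u(x^*)$, where $u$ is a fixed word of length $m$
starting with $a$ and $ux^*$ is admissible. The word $u$ may follow $w_j$, because it starts
with $a$. For large $j$ the word $w_j$ may follow $u$, because it starts with the same symbol
as $x^*$. So we can form the periodic sequences
\[
 z^j=uw_juw_j\cdots\;\text{ and }\;p^j=w_jz^j,
\]
of period $n_j+m$. Since $x^j\to x^*$ and $n_j\to\infty$, we have $z^j\to ux^*$. By
\eqref{eq:Lj},
\[
 A^{n_j+m}(p^j)=M_jg_j,\;\text{ where }\;
 M_j=A^m(z^j)L_j(z^j)\longrightarrow A^m(ux^*)L(ux^*).
\]
Lemma~\ref{lem:trace} and the periodic gap (b) now give
\[
 \frac{|\tr\pi(M_jg_j)|}{\|\pi(g_j)\|}\le\frac{\|M_j\|^{2k}\dim V}{e^{cn_j}\gamma(g_j)}.
\]
The left-hand side tends to $|\tr X_u(x^*)|$, and the right-hand side tends to zero by
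\eqref{eq:bad}.
\end{proof}

\section{The final trace contradiction}

It remains to find an element of $S(x^*)$ whose trace is not zero.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:two} we may assume $d\ge3$. Suppose that $\hat A$ has no dominated
splitting of index $k$. By Theorem~\ref{thm:domination}(i) it is not $k$-dominated, so a
counterexample exists. Take $(A,H)$ as in Proposition~\ref{prop:minimal} and apply
Section~\ref{sec:blocks} to it. By Lemma~\ref{lem:bundle} and
Proposition~\ref{prop:minimal}(ii), the nonzero subspace $J=S(x^*)$ of $\cR$ is
$H$-invariant.

By Proposition~\ref{prop:minimal}(i) and Theorem~\ref{thm:groups}(iii), $H$ acts completely
reducibly on $V$. Under left multiplication, $\End(V)$ is a direct sum of copies of $V$, so
$H$ acts completely reducibly on $\cR$ as well. Thus $\cR=J\oplus J'$ with $J'$ invariant
under $H$. Since $\pi(H)$ spans $\cR$, both $J$ and $J'$ are left ideals.

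Write $\Id=e+e'$ with $e\in J$ and $e'\in J'$. For $X\in J$ we have
$X-Xe=Xe'\in J\cap J'$, so $X=Xe$. It follows that $e\ne0$ and $e^2=e$. Hence
$\tr e=\operatorname{rank}e\ge1$, which contradicts Lemma~\ref{lem:traceless}.
\end{proof}

\begin{remark}
The exponent $\alpha/3$ enters only through \eqref{eq:bk}, which says that the one-sided
cocycle of Lemma~\ref{lem:onesided} is itself fiber-bunched. This property survives both
operations in Proposition~\ref{prop:minimal}, and it is used once, to obtain the
equicontinuity estimate \eqref{eq:equi}. We make no claim about cocycles in dimension
$d\ge3$ that are only fiber-bunched over $\hat f$.
\end{remark}

\end{document}
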